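\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Bor}{\mathrm{B}}
\newcommand{\res}{{\restriction}}

\title{Coanalytic sets of every Baire order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Baire order of a set of reals is the length of its relative Borel hierarchy. A.~Miller asked whether it is consistent that there are coanalytic sets of all countable Baire orders. We show that this follows from $V=L$. The construction also answers a question of Mauldin: under CH there is a set of reals in which every Borel set is relatively $F_\sigma$, but some analytic set is not relatively Borel.
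\end{abstract}

\section{Introduction}

The Baire order of a separable metric space $X$, denoted by $\ord(X)$, is the least $\alpha\geq 1$ such that every Borel subset of $X$ is $\bS^0_\alpha$ in $X$. If there is no such countable $\alpha$ then $\ord(X)=\omega_1$. Spaces of order at most $2$ are called $\sigma$-sets. Countable spaces are $\sigma$-sets, and by a theorem of Lebesgue a space containing a copy of $2^\omega$ has order $\omega_1$. Mazurkiewicz asked which other values are possible.

Kunen proved that under the Continuum Hypothesis (CH) every value occurs, and Miller proved that consistently every uncountable set of reals has order $\omega_1$ (both results appear in \cite{length}). An uncountable analytic set contains a perfect set, so the coanalytic sets form the first projective class in which intermediate orders could appear. The following questions are Problems 7.1 and 7.8 of Miller's list \cite{problems}.

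\begin{enumerate}
\item Is it consistent that for every countable ordinal $\alpha$ there exists a coanalytic set of Baire order $\alpha$?
\item (Mauldin) Is it consistent that there is a separable metric space of Baire order less than $\omega_1$ in which not every relatively analytic set is relatively Borel?
\end{enumerate}

As far as we know, both have remained open. The usual examples of prescribed order are Luzin sets with respect to ccc $\sigma$-ideals of Borel sets. These cannot be coanalytic, since coanalytic sets are measurable with respect to every such ideal. In the generalized Baire space $\kappa^\kappa$, closed sets of intermediate order have recently been obtained by forcing (\cite{acmp}, \cite{chapman}), a phenomenon that is impossible for $\kappa=\omega$. In connection with the second question, Miller \cite{proj} used Steel forcing to construct under CH a space $X$ of countable order such that $X^2$ has a non-Borel relatively analytic subset. In that example, however, $X^2$ has order $\omega_1$, and the relatively analytic subsets of $X$ itself are Borel.

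We answer both questions affirmatively.

\begin{theorem}\label{A}
$(V=L)$ For every ordinal $2\leq\alpha<\omega_1$ there is an uncountable coanalytic set $X\subset 2^\omega$ with $\ord(X)=\alpha$. If $\alpha$ is recursive then $X$ can be taken to be lightface $\Pi^1_1$.
\end{theorem}

The orders $1$ and $\omega_1$ are of course realized by closed sets.

\begin{theorem}\label{B}
{\rm (CH)} For every ordinal $2\leq\alpha<\omega_1$ there is a set $X\subset 2^\omega$ with $\ord(X)=\alpha$ and an analytic set $A$ such that $A\cap X$ is not relatively coanalytic, and hence not Borel, in $X$.
\end{theorem}

The following notion connects the two results.

\begin{definition}
For reals $x,y$ we write $x\leq_h y$ if $x\in\Delta^1_1(y)$. A set $X$ is \emph{cofinal in the hyperdegrees} if for every real $r$ there is an $x\in X$ with $r\leq_h x$.
\end{definition}

A transfinite construction in $L$ yields a coanalytic set if each new point can be made to code the stage at which it is chosen. This method is due to Erd\H os, Kunen and Mauldin \cite{ekm} and Miller \cite{comb}, and Vidny\'anszky \cite{vid} showed that it suffices for the possible choices to be cofinal in the hyperdegrees. In our situation the difficulty is that coding tends to make the Borel hierarchy long. For example, a set that is cofinal in the Turing degrees has order $\omega_1$ (Remark \ref{turing}). So the code has to be hyperarithmetically readable, yet hidden from any countably many Borel sets given in advance.

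Our points will be triples $(y,z,w)$. The coordinate $y$ carries such a hidden code, produced by a variant of Steel's forcing with tagged trees \cite{steel}. The coordinate $z$ collapses the Borel hierarchy to its second level, by a variant of the Jensen--Solovay coding \cite{js}. Finally, $w$ raises the order to exactly $\alpha$, by a simple form of Miller's $\alpha$-forcing \cite{length}.

Section 2 lists the facts that we quote. In Section 3 we construct sets of each order that are cofinal in the hyperdegrees (the Main Theorem), which gives Theorem \ref{A}. In Section 4 we show that coanalytic sets of all orders are also consistent with a large continuum. Section 5 contains the proof of Theorem \ref{B} and two problems.

\section{Preliminaries}

Our notation follows \cite{kechris} and \cite{mos}. Spaces that are recursively homeomorphic to $2^\omega$, such as $\mathcal P(\omega)$ and $(2^\omega)^3$, are identified with it, and their elements are called reals. The vertical and horizontal sections of a subset $B$ of a product are denoted by $B_x$ and $B^y$. We use the usual coding of Borel sets by well-founded trees, and $\Bor(c)$ is the set with code $c$. The set of codes is $\Pi^1_1$, and so are the relations ``$c$ is a code and $x\in\Bor(c)$'' and ``$c$ is a code and $x\notin\Bor(c)$''. Hence inclusions between countable Boolean combinations of Borel sets are $\Pi^1_1$ in the codes. Below, $t$ is an arbitrary real.

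\begin{theorem}[{\cite[4E.4]{mos}}]\label{unif}
Every $\Pi^1_1(t)$ relation has a $\Pi^1_1(t)$ uniformization.
\end{theorem}

\begin{theorem}[{\cite[4D.2, 4D.3]{mos}}]\label{hyp}
There is a partial function $d:\omega\times2^\omega\to2^\omega$ with $\Pi^1_1$ domain such that $p\leq_h x$ if and only if $p=d(e,x)$ for some $e$, and such that on this domain the relation $p=d(e,x)$ is both $\Sigma^1_1$ and $\Pi^1_1$. The relation $\leq_h$ is $\Pi^1_1$, and if $R$ is $\Pi^1_1(t)$ then so is $\{x:(\exists p\leq_h x)\,(p,x)\in R\}$.
\end{theorem}

\begin{theorem}[{\cite[16.1, 22.22]{kechris}}]\label{cat}
Let $M,P$ be Polish spaces and let $U\subset P$ be open. If $B\subset M\times P$ is $\bS^0_\beta$ then so is
\[B^{\Delta U}=\{x: B_x\cap U\text{ is nonmeager}\}.\]
In particular, $\{x: B_x\text{ is comeager in }U\}$ is Borel.
\end{theorem}

Given a countable base of nonempty sets for $P$, codes for the sets $B^{\Delta U}$ are obtained by recursion on a code for $B$. Indeed, the operation commutes with countable unions, and it sends the complement of $B$ to the union of the sets $M\setminus B^{\Delta U'}$, where $U'\subset U$ is basic.

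Let $\HC$ be the set of hereditarily countable sets. A relation is called $\Sigma_1(t)$ if it is definable over $(\HC,\in)$ by a $\Sigma_1$ formula with parameter $t$. A set of reals is $\Sigma_1(t)$ if and only if it is $\Sigma^1_2(t)$ (\cite[Lemma 25.25]{jech}). If $V=L$ then $\HC=L_{\omega_1}$, and its $<_L$-increasing enumeration is $\Sigma_1$. Choosing $<_L$-least witnesses, we obtain the following standard facts.

\begin{lemma}\label{rec}
$(V=L)$ Every nonempty $\Sigma_1(t)$ set has a $\Sigma_1(t)$ enumeration of length $\omega_1$, possibly with repetitions, and every $\Sigma_1(t)$ relation has a $\Sigma_1(t)$ uniformization.

Moreover, let $\Phi$ be a $\Sigma_1(t)$ relation, and call a sequence $u$ correct if $\Phi(u\res\eta,u(\eta))$ holds for all $\eta\in\dom(u)$. If every correct sequence of countable length has a proper correct extension, then there is a $\Sigma_1(t)$ correct sequence of length $\omega_1$.
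\end{lemma}

\section{The main theorem}

We begin with a topological form of the rank argument of \cite[Section 7]{book}. It will be used twice.

\begin{lemma}\label{rank}
Let $W$ be a Polish space, $1\leq\beta<\omega_1$, and let $\langle\sigma_\gamma:1\leq\gamma\leq\beta\rangle$ be an increasing sequence of topologies coarser than that of $W$. Suppose that for $1\leq\gamma<\beta$ the closure in $W$ of every $\sigma_\gamma$-open set is $\sigma_{\gamma+1}$-closed. Let $f:W\to2^\omega$ be $\sigma_1$-continuous. If $1\leq\gamma\leq\beta$ and $A$ is $\bS^0_\gamma$, then $f^{-1}(A)$ differs from a $\sigma_\gamma$-open set by a meager subset of $W$.
\end{lemma}

\begin{proof}
We use induction on $\gamma$, the case $\gamma=1$ being clear. Write $A=\bigcup_n(2^\omega\setminus A_n)$ with $A_n\in\bS^0_{\gamma_n}$ and $\gamma_n<\gamma$. Let $U_n$ be a $\sigma_{\gamma_n}$-open set equal to $f^{-1}(A_n)$ modulo a meager set. Since $\overline{U_n}\setminus U_n$ is nowhere dense, the $\sigma_\gamma$-open set $\bigcup_n(W\setminus\overline{U_n})$ is as required.
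\end{proof}

We now describe the first coordinate. Let
\[Y=\mathcal P(\{(i,j)\in\omega^2:j<i\})\times 2^\omega .\]
For an infinite countable ordinal $\lambda$ and $r\in2^\omega$, let $W_{\lambda,r}$ be the set of all $(R,\ell,h)\in Y\times(\lambda+\omega)^\omega$ such that for all $i,j,n\in\omega$
\begin{equation}\label{tags}
(i,j)\in R\Rightarrow h(i)<h(j),\qquad h(i)=\lambda+n\Rightarrow \ell(i)=r(n).
\end{equation}
Here $\lambda+\omega$ is discrete, so $W_{\lambda,r}$ is a Polish space. Let $\pi$ denote the projection to $Y$.

A \emph{condition of length $m$} for $W_{\lambda,r}$ is a triple of the same kind defined on $m$ in place of $\omega$ and satisfying (\ref{tags}). The set $[p]$ of points extending a condition $p$ is nonempty, since one can continue $h$ by zeros and add no pairs to $R$. These sets form a base.

\begin{lemma}\label{retag}
Let $N\subset Y$ be $\bS^0_\gamma$, let $\lambda,\lambda'\geq\omega\cdot(\gamma+1)$ be countable, and let $r,r'\in2^\omega$. Then $\pi^{-1}(N)$ is meager in $W_{\lambda,r}$ if and only if it is meager in $W_{\lambda',r'}$.
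\end{lemma}

\begin{proof}
Let $W$ be the disjoint sum of the two spaces. We regard each condition as belonging to one of the summands. For $1\leq\delta\leq\gamma+1$ write $p\sim_\delta p'$ if the conditions $p,p'$ have the same length, the same $R$ and the same $\ell$, and their functions $h,h'$ satisfy $\min(h(i),\omega\delta)=\min(h'(i),\omega\delta)$ for all $i$. The two conditions need not belong to the same summand. We have the following version of Steel's retagging lemma.

\medskip\noindent
\emph{Claim. Let $1\leq\delta\leq\gamma$, let $p,q'$ be conditions of lengths $n\leq m$, and suppose that $p\sim_{\delta+1}q'\res n$. Then $p$ has an extension $q\sim_\delta q'$.}
\medskip

Let $q'=(R,\ell,h')$ and $\theta=\omega\delta+\omega$. Choose $\rho$ with $\omega\delta\leq\rho<\theta$ that bounds all values of $h'$ below $\theta$. For $i<n$ let $h(i)$ be as in $p$, and for $n\leq i<m$ put
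\[h(i)=\begin{cases}h'(i)&\text{if }h'(i)<\theta,\\ \rho+(m-i)&\text{otherwise.}\end{cases}\]
The new values are below $\theta\leq\min(\lambda,\lambda')$, so the second part of (\ref{tags}) holds. For the first part let $(i,j)\in R$, so that $j<i$ and $h'(i)<h'(j)$. We may assume that $i\geq n$. If $h'(j)<\theta$ then $h$ agrees with $h'$ at $i$ and $j$. If $h'(j)\geq\theta$ and $j<n$ then $h(j)\geq\theta>h(i)$. If $h'(j)\geq\theta$ and $j\geq n$ then $h(j)>\rho+(m-i)\geq h(i)$. Thus $q=(R,\ell,h)$ is a condition, and it proves the Claim.

Let $\sigma_\delta$ be the topology on $W$ whose base consists of the sets
\[[p]_\delta=\bigcup\{[p']:p'\sim_\delta p\}.\]
These topologies increase with $\delta$, and $\pi$ is $\sigma_1$-continuous. Suppose that $\delta\leq\gamma$, that $U$ is $\sigma_\delta$-open, and that $[p]_{\delta+1}$ meets $U$. A long enough initial segment $q'$ of a point of the intersection satisfies $[q']_\delta\subset U$, so by the Claim $[p]$ meets $U$. In other words,
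\begin{equation}\label{sat}
[p]\cap U=\emptyset\ \Rightarrow\ [p]_{\delta+1}\cap U=\emptyset .
\end{equation}
Hence $\overline U$ is $\sigma_{\delta+1}$-closed. By Lemma \ref{rank}, $\pi^{-1}(N)$ is equal modulo a meager set to a $\sigma_\gamma$-open set $U$. Applying (\ref{sat}) to the two conditions of length $0$, we see that if $U$ misses one summand then it is empty. The lemma follows.
\end{proof}

Let $\J$ be the family of Borel sets $N\subset Y$ for which there is a $\lambda_0<\omega_1$ such that $\pi^{-1}(N)$ is meager in $W_{\lambda,r}$ for all countable $\lambda\geq\lambda_0$ and all $r$. This is a $\sigma$-ideal of Borel sets. By ``almost every $y$'' we mean every $y$ outside some member of $\J$. Lemma \ref{retag} says that for a $\bS^0_\gamma$ set, membership in $\J$ can be tested in any single $W_{\lambda,r}$ with $\lambda\geq\omega\cdot(\gamma+1)$.

\begin{lemma}\label{ideal}
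The ideal $\J$ has the following properties.
\begin{enumerate}
\item If $N\in\J$ then $Y\setminus N$ is cofinal in the hyperdegrees.
\item If $B\subset Y\times\mathcal P(\omega)$ is Borel and $B_y$ is meager for almost every $y$, then $B^a\in\J$ for comeager many $a$.
\item The set of codes of members of $\J$ is $\Sigma_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Given $r$, take $\lambda$ such that $\pi^{-1}(N)$ is meager in $W_{\lambda,r}$. For comeager many $(R,\ell,h)\in W_{\lambda,r}$ the function $h$ is onto $\lambda+\omega$ and
\[\{h(i):(i,j)\in R\}=\{\xi:\xi<h(j)\}\quad\text{for all }j,\]
since each of the countably many requirements involved can be met by lengthening a condition. Take such a point with $y=(R,\ell)\notin N$. Define $i\preceq j\iff h(i)\leq h(j)$. Then
\[i\preceq j\iff(\forall i')\big((i',i)\in R\Rightarrow(\exists j')((j',j)\in R\land i'\preceq j')\big).\]
As $R$ is well-founded, $\preceq$ is the only relation satisfying this arithmetical condition, so it is $\Delta^1_1(y)$. Fix $i_0$ with $h(i_0)=\lambda$. Then $r(n)=\ell(i)$ for any $i$ lying exactly $n$ steps above $i_0$ in $\preceq$. Hence $r\leq_h y$.

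2. Suppose that $B$ is $\bS^0_\gamma$, and that $B_y$ is meager for all $y$ outside $N\in\J$. Take $\lambda\geq\omega\cdot(\gamma+1)$ such that $\pi^{-1}(N)$ is meager in $W_{\lambda,0}$. By the Kuratowski--Ulam theorem in $W_{\lambda,0}\times\mathcal P(\omega)$, the set $\pi^{-1}(B^a)$ is meager for comeager many $a$. Since every $B^a$ is $\bS^0_\gamma$, Lemma \ref{retag} gives $B^a\in\J$ for these $a$.

3. We have $\Bor(c)\in\J$ if and only if there are a $\gamma$, a $\bS^0_\gamma$ code for $\Bor(c)$, and a sequence of dense open subsets of $W_{\omega\cdot(\gamma+1),0}$, given by sets of conditions, whose intersection misses $\pi^{-1}(\Bor(c))$. Once $\omega\cdot(\gamma+2)$ is enumerated in type $\omega$, the last assertion becomes a $\Pi^1_1$ statement about reals.
\end{proof}

We turn to the second coordinate, which ranges over $Z=\mathcal P(\omega)$. Given a Borel set $C\subset Y$, we want to arrange that $y\in C$ if and only if $z\cap a$ is finite, for a suitable $a\subset\omega$.

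A \emph{frame} is a sequence $\langle(a_i,C_i):i<\delta\rangle$, where $\delta<\omega_1$, the sets $C_i\subset Y$ are Borel, $a_i\subset\omega$, and $a_F=\bigcup_{i\in F}a_i$ is coinfinite for each finite $F\subset\delta$. For $q=(s,F)$, where $s\in2^{<\omega}$ and $F\subset\delta$ is finite, put
\[[q]=[s,F]=\{z\in Z: z\res|s|=s\text{ and }z\cap a_F\subset|s|\},\qquad C_q=\bigcap_{i\in F}C_i,\]
with $C_q=Y$ if $F=\emptyset$. Here sets are identified with their characteristic functions. Each $[q]$ is closed and has a finite set as an element. If $|s|\leq|s'|$ then $[s,F]\cap[s',F']$ is either empty or equal to $[s',F\cup F']$. So for $y\in Y$ the sets $[q]$ with $y\in C_q$ form a base for a topology $\tau_y$ on $Z$. This topology is Polish, as it is obtained from the usual one by declaring countably many closed sets open (\cite[13.2, 13.3]{kechris}). The finite sets are dense in it.

Call $D\subset Y\times Z$ \emph{simple} if $D=\bigcup_q G_q\times[q]$ for some Borel sets $G_q\subset C_q$. In this case $D_y$ is $\tau_y$-open for every $y$, and it is $\tau_y$-dense if and only if
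\begin{equation}\label{dense}
(\forall q)\big(y\in C_q\Rightarrow(\exists q')(y\in G_{q'}\land[q]\cap[q']\neq\emptyset)\big).
\end{equation}
This is a Borel condition on $y$. A simple set remains simple when the frame is lengthened.

\begin{definition}
A \emph{system} $S$ consists of a frame and a countable family $\D$ of simple sets such that for each $D\in\D$ the section $D_y$ is $\tau_y$-dense for almost every $y$. We put $K(S)=\bigcap\D\subset Y\times Z$. A system \emph{extends} $S$ if its frame end-extends the frame of $S$ and its family of simple sets includes $\D$.
\end{definition}

By the Baire category theorem, $K(S)_y\neq\emptyset$ for almost every $y$. So by Lemma \ref{ideal} the Borel set $K(S)$ is cofinal in the hyperdegrees.

\begin{lemma}\label{union}
The union of a nonempty countable chain of systems is a system.
\end{lemma}

\begin{proof}
The union of the frames is a frame. Let $D$ be one of the simple sets and let $q$ be an index for the union. Both occur in a single member of the chain, so the set of $y\in C_q$ with $D_y\cap[q]=\emptyset$ belongs to $\J$. There are only countably many $q$.
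\end{proof}

\begin{lemma}\label{step}
Let $S$ be a system, let $C\subset Y$ be Borel, and let $E$ be a countable family of infinite subsets of $\omega$. There are an extension $S'$ of $S$ and a set $a\subset\omega$ having infinite intersection with every member of $E$ such that
\[y\in C\iff z\cap a\text{ is finite}\qquad\text{for all }(y,z)\in K(S').\]
\end{lemma}

\begin{proof}
Let $\delta$ be the length of the frame of $S$. For $a\subset\omega$ let $\tau_{y,a}$ be the topology obtained by appending $(a_\delta,C_\delta)=(a,C)$ to it. Fix $D\in\D$. By (\ref{dense}) the set
\[B=\{(y,a):D_y\text{ is not }\tau_{y,a}\text{-dense}\}\]
is Borel. We claim that $B_y$ is meager whenever $D_y$ is $\tau_y$-dense.

It suffices to show, for each $q=(s,F)$ with $F\subset\delta$ and $y\in C_q$, that $D_y$ meets $[s,F\cup\{\delta\}]$ for all $a$ in a dense open set. Let $u\in2^k$ with $k\geq|s|$, and let $s'$ be $s$ continued by zeros up to length $k$. The set $D_y\cap[s',F]$ is nonempty and $\tau_y$-open, so it has an element $z$ that is finite. This $z$ has no elements in $[|s|,k)$, so $z\in[s,F]$. Moreover, $z\cap a\subset|s|$ for every $a$ that begins with $u$ followed by sufficiently many zeros. For these $a$ we have $z\in D_y\cap[s,F\cup\{\delta\}]$, which proves the claim.

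By Lemma \ref{ideal}(2), comeager many $a$ have the property that for every $D\in\D$ the section $D_y$ is $\tau_{y,a}$-dense for almost every $y$. Choose such an $a$ that also splits into two infinite parts every member of $E$ and every set $\omega\setminus a_F$ with $F\subset\delta$ finite. Appending $(a,C)$ then gives a frame. For $k\in\omega$ let
\[D^k=\big(C\times\{z:z\cap a\text{ is finite}\}\big)\cup\big((Y\setminus C)\times\{z:z\cap a\not\subset k\}\big).\]
This set is simple in the new frame, because $\{z:z\cap a\text{ is finite}\}=\bigcup_s[s,\{\delta\}]$. All of its sections are dense. Indeed, if $y\in C$ then $D^k_y$ contains every finite set. If $y\notin C$ then every basic set $[s,F]$ of $\tau_{y,a}$ has $F\subset\delta$, and it meets $D^k_y$ because $a\setminus a_F$ is infinite. Adding the sets $D^k$ to $\D$ we obtain $S'$.
\end{proof}

\begin{lemma}\label{collapse}
For every system $S$ and every Borel set $B\subset Y\times Z$ there are an extension $S'$ of $S$ and an $F_\sigma$ set $A$ such that $A\cap K(S')=B\cap K(S')$.
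\end{lemma}

\begin{proof}
We first work in the frame of $S$. Call a set \emph{represented} if it agrees with a simple set on the intersection of countably many simple sets $D$ such that $D_y$ is $\tau_y$-dense for all $y$. Open sets are represented, and so are countable unions of represented sets. For a simple set $U=\bigcup_qG_q\times[q]$ put
\[U^\perp=\bigcup_q\Big(C_q\setminus\bigcup\{G_{q'}:[q]\cap[q']\neq\emptyset\}\Big)\times[q].\]
Then $U^\perp$ is simple and disjoint from $U$, and every section of $U\cup U^\perp$ is dense. It follows that complements of represented sets are represented. Hence all Borel sets are.

So after enlarging $\D$ we may assume that $B$ agrees on $K(S)$ with a simple set $\bigcup_qG_q\times[q]$. Apply Lemma \ref{step} successively to the countably many sets $G_q$ in this expression, and then apply Lemma \ref{union}. We get an extension $S'$ and sets $b_q\subset\omega$ such that for $(y,z)\in K(S')$ we have $y\in G_q$ if and only if $z\cap b_q$ is finite. Now take
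\[A=Y\times\bigcup_q\{z\in[q]:z\cap b_q\text{ is finite}\}.\qedhere\]
\end{proof}

\begin{proposition}\label{chain}
{\rm (CH)} There is a decreasing sequence $\langle K_\xi:\xi<\omega_1\rangle$ of Borel subsets of $Y\times Z$ such that
\begin{enumerate}
\item every $K_\xi$ is cofinal in the hyperdegrees,
\item every Borel subset of $Y\times Z$ agrees with an $F_\sigma$ set on some $K_\xi$,
\item every countable subset of $K_0$ is disjoint from an $F_\sigma$ set containing some $K_\xi$.
\end{enumerate}
If $V=L$ then the sets $K_\xi$ can be chosen to have a $\Sigma_1$ sequence of codes.
\end{proposition}

\begin{proof}
Let $S_*$ be the system consisting of the empty frame and the sets $Y\times\{z:z\not\subset k\}$ for $k\in\omega$. Thus $z$ is infinite whenever $(y,z)\in K(S_*)$. Enumerate as $\langle(c_\xi,E_\xi):\xi<\omega_1\rangle$ all pairs consisting of a code for a Borel subset of $Y\times Z$ and a countable family of infinite subsets of $\omega$. Using Lemmas \ref{union}, \ref{step} and \ref{collapse}, choose recursively a system $S_\xi$ extending $S_*$ and all earlier $S_\eta$, together with $F_\sigma$ sets $A_\xi,A'_\xi$, so that $K_\xi=K(S_\xi)$ satisfies
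\[A_\xi\cap K_\xi=\Bor(c_\xi)\cap K_\xi,\qquad K_\xi\subset A'_\xi,\qquad A'_\xi\cap(Y\times E_\xi)=\emptyset .\]
Here $A'_\xi=Y\times\{z:z\cap a\text{ is finite}\}$, where $a$ comes from Lemma \ref{step} with $C=Y$ and $E=E_\xi$. Properties 1--3 follow.

If $V=L$, take the enumeration to be $\Sigma_1$ and present all Borel sets by codes, each simple set being presented by codes for its sets $G_q$. Being a system is a $\Sigma_1$ property by (\ref{dense}) and Lemma \ref{ideal}(3). The remaining requirements at stage $\xi$ are extension of the earlier data and inclusions between coded Borel sets, which are $\Sigma_1$ as well. So Lemma \ref{rec} applies.
\end{proof}

The next lemma supplies the third coordinate. It is a form of the known fact that the category algebra can be generated in exactly $\alpha$ steps (see \cite{length}). We prove the version that we need. Borel classes always refer to the usual topology.

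\begin{lemma}\label{top}
Let $2\leq\alpha<\omega_1$. There is a Polish topology $\tau$ on $2^\omega$, finer than the usual one and with a countable base of $\bS^0_\alpha$ sets, that has the following property. For every $1\leq\beta<\alpha$ there is a Borel set $H$ such that $H\mathbin{\triangle}A$ is $\tau$-nonmeager for every $\bS^0_\beta$ set $A$.
\end{lemma}

\begin{proof}
Build a well-founded tree with a rank function $\rho$ as follows. The root has rank $\alpha$. A node of rank $0$ is a leaf, a node of rank $\xi+1$ has $\omega$ children of rank $\xi$, and a node of limit rank $\xi$ has $\omega$ children whose ranks strictly increase to $\xi$. Thus if $\gamma<\rho(s)$ then only finitely many children of $s$ have rank below $\gamma$. Let $T$ be the set of nodes other than the root, and identify the set of leaves with $\omega$.

Each $w\in2^\omega$ has a unique extension $\bar w:T\to2$ such that a non-leaf node has value $1$ exactly when all of its children have value $0$. These extensions form a $G_\delta$ subset of $2^T$. Let $\tau$ be the Polish topology on $2^\omega$ transferred from this subset. By induction, $\{w:\bar w(s)=1\}$ is clopen for a leaf $s$ and is $\bP^0_{\rho(s)}$ otherwise.

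In this proof a \emph{condition} is a finite partial function $p:T\to2$ that does not give the value $1$ both to a node and to one of its children. The sets $[p]=\{w:p\subset\bar w\}$ are $\bS^0_\alpha$ and form a base for $\tau$. They are nonempty. To see this, extend $p$ to $T$ going from parents to children: a node outside $\dom(p)$ gets the value $1$, unless its parent has value $1$ or $p$ gives $1$ to one of its children. Then all children of a node of value $1$ have value $0$, while all but finitely many children of a non-leaf node of value $0$ have value $1$.

Let $\sigma_\gamma$ be the topology with base consisting of the sets $[p]$ such that all nodes in $\dom(p)$ have rank below $\gamma$. So $\sigma_1$ is the usual topology. We check the hypothesis of Lemma \ref{rank}. Let $U$ be $\sigma_\gamma$-open and $[p]\cap U=\emptyset$. Without changing $[p]$ we may assume that if $p(s)=1$ and $\rho(s)>\gamma$, then $p$ gives the value $0$ to the finitely many children of $s$ of rank below $\gamma$. Let $p'$ be the restriction of $p$ to the nodes of rank at most $\gamma$. Then $[p']$ is $\sigma_{\gamma+1}$-open and contains $[p]$, so it is enough to show that it misses $U$.

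Otherwise $[p']$ meets some $[q]\subset U$, where $q$ involves only ranks below $\gamma$. Then $p\cup q$ is a function. It can fail to be a condition only if $p(s)=q(u)=1$ for some $s$ of rank above $\gamma$ and some child $u$ of $s$. But in that case $p'(u)=0$, which is impossible. So $[p]\cap[q]\neq\emptyset$, a contradiction.

Finally, given $\beta$, take $s\in T$ with $\rho(s)\geq\beta$ and let $H=\{w:\bar w(s)=1\}$. Suppose that $H$ is equal to a $\bS^0_\beta$ set modulo a $\tau$-meager set. By Lemma \ref{rank} there is a $\sigma_\beta$-open set $U$ such that $H\mathbin{\triangle}U$ is $\tau$-meager. Since $H$ is nonempty and $\tau$-open, $U$ contains some $[q]$ where $q$ involves only ranks below $\beta$. But then $[q\cup\{(s,0)\}]$ is a nonempty $\tau$-open subset of $U\setminus H$, a contradiction.
\end{proof}

The last ingredient is the coding step. Its proof uses uniformization and hyperarithmetic quantification as in \cite{vid}. The device of absorbing the witness of a $\Sigma^1_2$ statement into the point also appears in \cite{torn}.

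\begin{lemma}\label{select}
Let $I$ be a $\Sigma^1_2(t)$ set of pairs $(c,r)$, where $r$ is a real and $c$ is a code for a Borel set that is cofinal in the hyperdegrees. Then one can choose for each $u=(c,r)\in I$ a point $x_u\in\Bor(c)$ with $r\leq_h x_u$, so that $\{x_u:u\in I\}$ is $\Pi^1_1(t)$.
\end{lemma}

\begin{proof}
By Theorem \ref{unif} there is a $\Pi^1_1(t)$ set $I'$ of triples $(c,r,v)$ that projects bijectively onto $I$. The relation
\[R=\{(p,x):p=(c,r,v)\in I',\ p\leq_h x,\ x\in\Bor(c)\}\]
is $\Pi^1_1(t)$, and $R_p\neq\emptyset$ for all $p\in I'$. Let $R'$ be a $\Pi^1_1(t)$ uniformization of $R$, and let $x_u$ be its value at the triple lying over $u$. Then
\[\{x_u:u\in I\}=\{x:(\exists p\leq_h x)\,(p,x)\in R'\},\]
which is $\Pi^1_1(t)$ by Theorem \ref{hyp}.
\end{proof}

As usual, $\omega_1^t$ denotes the least ordinal that is not recursive in $t$.

\begin{theorem}[Main Theorem]\label{main}
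{\rm (CH)} For every $2\leq\alpha<\omega_1$ there is a set $X\subset2^\omega$ that is cofinal in the hyperdegrees and has $\ord(X)=\alpha$. If $V=L$ and $\alpha<\omega_1^t$, then $X$ can be taken to be $\Pi^1_1(t)$.
\end{theorem}

\begin{proof}
We work in $\Omega=(Y\times Z)\times2^\omega$. Let the sets $K_\xi$ be as in Proposition \ref{chain}, and let $\tau$ be as in Lemma \ref{top}, with a base $\{U_n:n\in\omega\}$ of nonempty $\bS^0_\alpha$ sets. For $\xi<\omega_1$, let
\begin{itemize}
\item $M_\xi$ enumerate the Borel sets $M\subset\Omega$ such that $M_v$ is $\tau$-meager for every $v\in Y\times Z$,
\item $N_\xi$ enumerate the Borel sets $N\subset\Omega$ such that $N_v$ is $\tau$-nonmeager for every $v\in Y\times Z$,
\item $r_\xi$ enumerate the reals without repetitions.
\end{itemize}
The Borel set
\[P_\xi=\big(N_\xi\cap(K_\xi\times2^\omega)\big)\setminus\bigcup_{\eta\leq\xi}M_\eta\]
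projects onto $K_\xi$, so it is cofinal in the hyperdegrees. Choose any points $x_\xi\in P_\xi$ with $r_\xi\leq_h x_\xi$, and let $X=\{x_\xi:\xi<\omega_1\}$. Then $X$ is cofinal in the hyperdegrees.

\medskip\noindent{\sc Countable subsets.}
Let $E\subset X$ be countable. By Proposition \ref{chain}(3), its projection to $Y\times Z$ is disjoint from an $F_\sigma$ set $A$ containing some $K_\xi$. The set $X\setminus(A\times2^\omega)$ is relatively $G_\delta$ and contains $E$. It is countable, being contained in $\{x_\eta:\eta<\xi\}$. Removing countably many points from it, we see that $E$ is relatively $G_\delta$. Of course $E$ is also $F_\sigma$. Therefore the relatively $\bS^0_\alpha$ subsets of $X$ are closed under countable modifications, even when $\alpha=2$.

\medskip\noindent{\sc Upper bound.}
Let $B\subset\Omega$ be Borel. By Theorem \ref{cat} the sets
\[G_n=\{v:B_v\text{ is $\tau$-comeager in }U_n\}\]
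are Borel. By the Baire property all sections of $B\mathbin{\triangle}\bigcup_n(G_n\times U_n)$ are $\tau$-meager, so this set is $M_\eta$ for some $\eta$. As the sets $K_\xi$ decrease, Proposition \ref{chain}(2) gives a single $\xi\geq\eta$ and $F_\sigma$ sets $A_n$ such that $A_n\cap K_\xi=G_n\cap K_\xi$ for all $n$. The set $A=\bigcup_n(A_n\times U_n)$ is $\bS^0_\alpha$, and for $\zeta\geq\xi$ we have $x_\zeta\in A\iff x_\zeta\in B$. Thus $B\cap X$ is a countable modification of $A\cap X$. This shows that $\ord(X)\leq\alpha$.

\medskip\noindent{\sc Lower bound.}
Let $1\leq\beta<\alpha$, take $H$ from Lemma \ref{top}, and put $B=Y\times Z\times H$. If $A\subset\Omega$ is $\bS^0_\beta$ then so are its sections. Hence $A\mathbin{\triangle}B=N_\xi$ for some $\xi$, and $x_\xi$ witnesses that $A\cap X\neq B\cap X$. So $\ord(X)>\beta$.

\medskip\noindent{\sc Definability.}
Assume that $V=L$ and $\alpha<\omega_1^t$. Then $\{\alpha\}$ is $\Sigma_1(t)$. In Lemma \ref{top} make the $<_L$-least choice of the ranked tree and of the enumerations of its leaves and conditions. These objects are then $\Sigma_1(t)$-definable. So are the inclusion and disjointness relations between the basic sets, which can be read off from the conditions. By the remark after Theorem \ref{cat}, a code for
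\[\{v:\Bor(c)_v\text{ is $\tau$-nonmeager}\}\]
is a $\Sigma_1(t)$ function of $c$. The assertions that a coded set is empty, or that it is all of $Y\times Z$, are $\Pi^1_1$. Hence the codes of the sets $M$ above form a $\Sigma_1(t)$ set, and so do the codes of the sets $N$.

By Lemma \ref{rec} and Proposition \ref{chain} we may now assume that the sets $M_\xi$, $N_\xi$ and $K_\xi$ have $\Sigma_1(t)$ sequences of codes. Let $r_\xi$ be the $\xi$th real in $<_L$. Then the sets $P_\xi$ also have a $\Sigma_1(t)$ sequence of codes $c_\xi$, and $\{(c_\xi,r_\xi):\xi<\omega_1\}$ is $\Sigma^1_2(t)$. By Lemma \ref{select} the points $x_\xi$ can be chosen so that $X$ is $\Pi^1_1(t)$.
\end{proof}

A set that is cofinal in the hyperdegrees is uncountable, so Theorem \ref{A} follows.

\section{Generalizations and remarks}

Theorem \ref{A} needs some hypothesis beyond ZFC, since by \cite[Theorem 22]{length} it is consistent that every uncountable set of reals has order $\omega_1$. Thus we obtain the following.

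\begin{corollary}
If ZFC is consistent, then the existence of coanalytic sets of all Baire orders is independent of ZFC.
\end{corollary}

On the other hand, the existence of these sets implies neither $V=L$ nor CH.

\begin{theorem}
Let $L[G]$ be obtained by adding any number of Cohen reals to $L$. In $L[G]$, for every $2\leq\alpha<\omega_1$ there is an uncountable coanalytic set of Baire order $\alpha$.
\end{theorem}

\begin{proof}
In $L$, let $X$ be a $\Pi^1_1(t)$ set of order $\alpha$ given by the Main Theorem. It has no perfect subset. Having a perfect subset is a $\Sigma^1_2(t)$ statement, so by Shoenfield's theorem the set defined in $L[G]$ by the same formula has no perfect subset either. By the Mansfield--Solovay theorem (see \cite[Chapter 25]{jech}) that set is contained in $L$, and hence it equals $X$. So $X$ remains coanalytic, and it remains uncountable.

It remains to check that the order is preserved. Let $U\in L$ be a universal $\bS^0_\beta$ set. Every $\bS^0_\beta$ set of $L[G]$ has the form $U_{f(c)}$, where $c$ is a Cohen real over $L$, and $f$ is a continuous function, coded in $L$, on a dense $G_\delta$ set $O\subset2^\omega$. For $s\in2^{<\omega}$ let $O_s=\{c'\in O:s\subset c'\}$. In $L$, define
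\begin{align*}
A_s&=\{x:\{c'\in O_s:x\in U_{f(c')}\}\text{ is nonmeager}\},\\
A'_s&=\{x:\{c'\in O_s:x\in U_{f(c')}\}\text{ is comeager in }O_s\}.
\end{align*}
By Theorem \ref{cat}, $A_s$ is $\bS^0_\beta$ and $A'_s$ is Borel. By genericity,
\[U_{f(c)}\cap X=\bigcup_{s\subset c}(A'_s\cap X).\]
This is a countable union of relatively $\bS^0_\alpha$ sets, so the order is still at most $\alpha$. If $U_{f(c)}\cap X=B\cap X$ for a Borel set $B$ coded in $L$, then some $s\subset c$ forces this equality, and therefore $B\cap X=A_s\cap X$. So a Borel subset of $X$ that is not relatively $\bS^0_\beta$ in $L$ does not become so in $L[G]$.
\end{proof}

\section{Applications}

Mauldin's question is settled by combining the Main Theorem with a diagonal argument. The argument resembles the proof of Rec\l aw's theorem that a space mapping continuously onto $[0,1]$ has order $\omega_1$ (\cite[Theorem 3.5]{book}).

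\begin{proposition}\label{diag}
Let $X\subset2^\omega$ be cofinal in the hyperdegrees. For every $n\geq1$ there is a $\bP^1_n$ set whose intersection with $X$ is not the intersection of a $\bS^1_n$ set with $X$.
\end{proposition}

\begin{proof}
Let $U\subset2^\omega\times(\omega\times2^\omega)$ be a universal $\bP^1_n$ set and let $d$ be the function of Theorem \ref{hyp}. The set
\[D=\{(e,x)\in\dom(d):(e,x)\in U_{d(e,x)}\}\]
is $\bP^1_n$. Suppose that every section $D_e$ agrees on $X$ with a $\bS^1_n$ set. Then there is a $p$ such that $U_p$ agrees with the complement of $D$ on $\omega\times X$. Take $x\in X$ with $p\leq_h x$, and take $e$ with $d(e,x)=p$. We get
\[(e,x)\in D\iff(e,x)\in U_p\iff(e,x)\notin D,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Proposition \ref{diag} with $n=1$ to the set given by the Main Theorem, and take the complement of the resulting coanalytic set.
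\end{proof}

For $\alpha=2$ the same argument gives the following.

\begin{corollary}
$(V=L)$ There is a $\Pi^1_1$ set $X$ such that every Borel set agrees on $X$ with an $F_\sigma$ set, while for every $n\geq1$ the classes $\bS^1_n$ and $\bP^1_n$ have different traces on $X$.
\end{corollary}

\begin{remark}\label{turing}
The Main Theorem fails for Turing degrees in place of hyperdegrees. In the proof of Proposition \ref{diag} let $U$ be a universal $\bS^0_\alpha$ set, and let $d(e,x)$ be the real, if any, computed by the $e$th Turing machine with oracle $x$. Then $D$ is Borel, and the argument shows that a set cofinal in the Turing degrees has order greater than $\alpha$, for every $\alpha<\omega_1$.
\end{remark}

\subsection{Problems}

Our construction controls the Borel subsets of $X$, but not the Borel relations on $X$. By \cite{proj}, a set of countable order can have a square of order $\omega_1$.

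\begin{problem}
Does $V=L$ imply that there is an uncountable coanalytic set $X$ with $\ord(X^2)<\omega_1$?
\end{problem}

Our answer to Mauldin's question uses CH, and we do not know how far this assumption can be weakened.

\begin{problem}
Suppose that there is an uncountable $\sigma$-set. Must there be a $\sigma$-set with a relatively analytic subset that is not relatively Borel?
\end{problem}

\end{document}
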